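\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Vanishing viscosity rates via comparison and mean values]{Vanishing viscosity rates for Hamilton-Jacobi PDEs via comparison and mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without duality, of the theorem of Camilli, Goffi and Mendico on the linear $L^1$ rate in the vanishing viscosity limit of periodic semiconcave solutions to Hamilton-Jacobi equations. For semisuperharmonic data, Jensen's inequality for the heat kernel gives the same rate for every convex Hamiltonian, smooth or not, with an optimal constant that does not depend on the Hamiltonian. The known $L^p$ rates follow. An example shows that convexity cannot be relaxed to a lower bound on the Hessian.
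\end{abstract}

\maketitle

\section{Introduction}
The viscosity solution of the periodic Cauchy problem
\begin{equation}\label{hj0}
\begin{cases}
\partial_t u+H(Du)=f(x,t)&\text{ in }Q:=\T^n\times(0,T),\\
u(x,0)=g(x)&\text{ in }\T^n,
\end{cases}
\end{equation}
is the limit as $\eps\to0$ of the solutions to
\begin{equation}\label{hj}
\begin{cases}
\partial_t u_\eps-\eps\Delta u_\eps+H(Du_\eps)=f(x,t)&\text{ in }Q,\\
u_\eps(x,0)=g(x)&\text{ in }\T^n.
\end{cases}
\end{equation}
For Lipschitz data the error is $\mathcal{O}(\sqrt\eps)$ in the sup-norm \cite{CL84}. F. Camilli, A. Goffi and C. Mendico \cite[Theorem 4.14]{CGM}, extending a result of C.-T. Lin and E. Tadmor \cite{LT}, obtained for semiconcave solutions the faster rate
\begin{equation}\label{introL1}
\|u_\eps-u_\eta\|_{L^\infty(0,T;L^1(\T^n))}\leq C(\eps-\eta),\qquad \eps\geq\eta\geq0,
\end{equation}
where $u_\eta$ stands for $u$ when $\eta=0$. Their theorem gives the same rate in every $L^p$, $1\leq p\leq\infty$, if $\Delta u_\eta$ is also bounded below. The proof uses the nonlinear adjoint method of L.C. Evans \cite{Eadj} and a stability estimate for Fokker-Planck equations.

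Our starting point is that \eqref{introL1} is a statement about mean values. By the comparison principle, $u_\eta-u_\eps$ becomes nonnegative once a quantity of order $\eps-\eta$ is added to it, and the $L^1$ norm of a nonnegative function is its integral. Thus it is enough to bound $\int_{\T^n}(u_\eta-u_\eps)\,dx$ from above. We use this as follows.
\begin{itemize}
\item In Section \ref{sec;main} we prove both assertions of \cite[Theorem 4.14]{CGM}, see Theorem \ref{main}. The mean value is estimated by integrating the two equations over the torus. The source $f$ is only continuous, and no semiconcavity of $u_\eta$ is needed.
\item In Section \ref{sec;data} we place the assumptions on the data, and the mean value is then controlled with no computation. For instance, when $f=0$, Jensen's inequality gives
\[
e^{\eps t\Delta}u(t)\leq u_\eps(t),
\]
and the left-hand side has the same mean as $u(t)$. If $\Delta g\leq c_0$, we obtain for every convex $H$
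\[
\|(u_\eps-u)(t)\|_{L^1(\T^n)}\leq 2c_0t\,\eps,
\]
see Theorem \ref{data}. The same inequality yields the $L^p$ rate $\eps^{\frac12+\frac1{2p}}$ of \cite[Corollary 4.17]{CGM}, see Corollary \ref{Lp}.
\item In Section \ref{sec;ex} we show that the factor $2$ is optimal, and that \eqref{introL1} can fail for semiconcave solutions if $H$ is not convex. This determines how the hypothesis on $H$ in \cite{CGM} has to be read, see Remark \ref{remH4}.
\end{itemize}
A comparison with earlier arguments, and the origin of the tools we use, can be found in Section \ref{sec;survey}.

\section{Preliminary notions and tools}
Throughout, $\T^n=\R^n/\Z^n$ has unit measure, $H\in C(\R^n)$, $f\in C(\overline Q)$ and $g\in C(\T^n)$. For $\mu\geq0$ we write
\[
\cL_\mu[v]:=\partial_tv-\mu\Delta v+H(Dv).
\]

\begin{defn}
For $\mu>0$, a solution with viscosity $\mu$ is a function $u_\mu\in C(\overline Q)\cap C^{2,1}_{x,t}(Q)$ with $\cL_\mu[u_\mu]=f$ in $Q$ and $u_\mu(\cdot,0)=g$. For $\mu=0$, it is a Lipschitz continuous viscosity solution of \eqref{hj0}. In particular, it solves the equation a.e.
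\end{defn}

\begin{defn}
A function $v\in C(Q)$ is $L^1_t(L^\infty_x)$-semiconcave if $D^2v\leq k(t)I_n$ in the sense of distributions for some nonnegative $k\in L^1(0,T)$. It is $L^1_t(L^\infty_x)$-semisuperharmonic if $\Delta v\leq k(t)$ in the same sense.
\end{defn}
By the continuity of $v$, these inequalities hold on the slice $\T^n\times\{t\}$ at every Lebesgue point $t$ of $k$.

\begin{rem}\label{remH4}
The hypothesis on the Hamiltonian in \cite[Theorem 4.14]{CGM} is the following condition, introduced in Section 3 of that paper for $H$ of class $C^2$:
\begin{equation}\tag{H4}\label{H4}
D^2H(p)\xi\cdot\xi\geq C_{H,4}|p|^{\gamma-2}|\xi|^2-\widetilde C_{H,4},
\end{equation}
with $\gamma>1$, $C_{H,4}>0$ and $\widetilde C_{H,4}\geq0$. Replacing $\xi$ by $R\xi$, dividing by $R^2$ and letting $R\to\infty$, we see that \eqref{H4} forces $H$ to be convex. Convexity is the only consequence of \eqref{H4} that we use.

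Some nonconvex Hamiltonians are also discussed in \cite{CGM}. To admit them one would have to restrict \eqref{H4} to unit vectors $\xi$. Under that weaker condition \eqref{introL1} is false, as we prove in Example \ref{nonconvex}.
\end{rem}

We call $v\in C(\overline Q)$ \emph{admissible} if $Dv$ and $D^2v$ are continuous in $Q$ and $v(x,\cdot)$ is locally Lipschitz in $(0,T)$ for each $x$. Inequalities for $\cL_\mu[v]$ are then understood for a.e. $t$ and all $x$. Our first tool is the elementary comparison principle in which one of the two functions is smooth. Its proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{comp}
Let $u_\mu$ be a solution with viscosity $\mu\geq0$, and let $v$ be admissible with $\cL_\mu[v]\leq f+h(t)$, where $h\in L^1(0,T)$. If $\mu=0$, assume also that $v\in C^1(Q)$ and that $h$ is continuous in $(0,T)$. Then
\[
v(x,t)-u_\mu(x,t)\leq\max_{\T^n}\big(v(\cdot,0)-g\big)+\int_0^th(\tau)\,d\tau\quad\text{ in }\overline Q.
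\]
\end{lemma}

The second tool is the heat semigroup $P_s=e^{s\Delta}$ on $\T^n$, which is the convolution with a Gaussian probability density of second moment $2ns$. It preserves mean values, and
\begin{equation}\label{heat}
\Delta\phi\leq c\implies P_s\phi-\phi=\int_0^sP_r\Delta\phi\,dr\leq cs,\qquad\quad |P_s\phi-\phi|\leq\sqrt{2ns}\,\|D\phi\|_{L^\infty}.
\end{equation}
The next lemma is not needed for the proof of \eqref{introL1}.

\begin{lemma}\label{jensen}
Let $H$ be convex, let $u_\eta$ be a solution with viscosity $\eta\geq0$, and let $s,\theta\geq0$ with $s+\theta>0$. Then $v(t):=P_{s+\theta t}u_\eta(t)$ is admissible and
\[
\cL_{\eta+\theta}[v]\leq P_{s+\theta t}f(t).
\]
\end{lemma}
\begin{proof}
Write $P=P_{s+\theta t}$. Its kernel is smooth for $t>0$ and $u_\eta$ is locally Lipschitz, so $v$ is admissible. For a.e. $t$ we may differentiate under the integral sign:
\[
\partial_tv=\theta\Delta v+P\partial_tu_\eta=(\eta+\theta)\Delta v-P\big(H(Du_\eta)\big)+Pf.
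\]
By Jensen's inequality, $P(H(Du_\eta))\geq H(PDu_\eta)=H(Dv)$.
\end{proof}

\section{Quantitative estimates for the vanishing viscosity approximation}

\subsection{Earlier approaches to the $L^1$ rate}\label{sec;survey}
Linear $L^1$ rates for uniformly convex $H$ go back to S.N. Kruzhkov (see the account in \cite[Section 4.1]{CGM}) and to \cite{LT}. The proof of \eqref{introL1} in \cite{CGM}, which builds on \cite{LT}, has four steps:
\begin{itemize}
\item[(a)] write a linear equation for $u_\eps-u_\eta$, whose drift is an average of $DH$ between $Du_\eps$ and $Du_\eta$;
\item[(b)] bound the divergence of this drift on one side, using the semiconcavity of both solutions;
\item[(c)] solve the adjoint equation with terminal datum $\mathrm{sgn}(u_\eps-u_\eta)$, and bound its solution in $L^\infty$ uniformly in the viscosity;
\item[(d)] bound $\Delta u_\eps$ in $L^1$ and conclude by duality.
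\end{itemize}
When $\eta=0$, step (c) concerns a continuity equation with a discontinuous drift, and it requires a regularization or a theory of such equations. The same scheme underlies the more recent results on nonlocal viscosities \cite{G,FPS} and on numerical methods \cite{BC}. In \cite{BC,FPS} the Hamiltonian is convex and $C^2$, but need not be uniformly convex. In the sup-norm, the sharp rate for uniformly convex $H$ is $\eps|\log\eps|$ \cite{CD,CG}, so \eqref{introL1} does not follow from a uniform estimate.

The proof of Theorem \ref{main} dispenses with (a), (c) and (d). What remains of (b) is a pointwise matrix inequality for the classical solution $u_\eps$ alone. For this reason the $L^1$ estimate needs no approximation when $\eta=0$. In the proof of Theorem \ref{data}, step (b) and Gronwall's lemma disappear as well.

The individual tools are classical. The upper bound $u_\eps-u_\eta\leq C(\eps-\eta)$ is due to P.-L. Lions \cite[Proposition 11.2]{L}, see also \cite{BCD} for a proof by viscosity methods and \cite[Theorem 4.6]{CGM}. The matrix inequality, followed by Gronwall's lemma, comes from the uniqueness theory of A. Douglis and Kruzhkov for semiconcave solutions, see \cite[Section 3.3.3]{E} and \cite{LT}. It is well known that mollification preserves subsolutions of convex equations, and this was used for error estimates by N.V. Krylov \cite{K} and by G. Barles and E.R. Jakobsen \cite{BJ}. Related commutators between the heat and Lax-Oleinik operators are estimated in \cite{BNTT} for splitting schemes. Our contribution is the reduction of \eqref{introL1} to mean values, together with the observation that mollifying by $P_{(\eps-\eta)t}$ bounds these mean values without any second-order error term in the solution.

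\subsection{Rate of convergence: semiconcave solutions}\label{sec;main}
From now on $u_\eps$ and $u_\eta$ are solutions with viscosities $\eps>\eta\geq0$, and
\[
\delta:=\eps-\eta.
\]
The following is the main result.

\begin{thm}\label{main}
Let $H\in C^2(\R^n)$ be convex, as is the case under \eqref{H4}. Assume that $D^2u_\eps\leq k(t)I_n$ with $0\leq k\in L^1(0,T)$, and that $|Du_\eps|\leq L$. Set
\[
K(t):=\int_0^tk(\tau)\,d\tau,\qquad\Lambda:=\max_{|p|\leq L}\tr D^2H(p).
\]
\begin{itemize}
\item[(i)] For all $t\in[0,T]$ we have $(u_\eps-u_\eta)(t)\leq nK(t)(\eps-\eta)$ and
\[
\|(u_\eps-u_\eta)(t)\|_{L^1(\T^n)}\leq nK(t)\big(1+e^{\Lambda K(t)}\big)(\eps-\eta).
\]
\item[(ii)] If moreover $-\Delta u_\eta\leq\ell(t)$ with $0\leq\ell\in L^1(0,T)$, then for all $t\in[0,T]$ and $1\leq p\leq\infty$
\[
\|(u_\eps-u_\eta)(t)\|_{L^p(\T^n)}\leq\max\Big\{nK(t),\int_0^t\ell(\tau)\,d\tau\Big\}(\eps-\eta).
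\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The function $m(t):=\max_{\T^n}\Delta u_\eps(\cdot,t)$ is continuous in $(0,T)$, and $0\leq m\leq nk$ a.e. Let $M(t):=\int_0^tm\,d\tau\leq nK(t)$. Since $\cL_\eta[u_\eps]=f+\delta\Delta u_\eps\leq f+\delta m$, Lemma \ref{comp} gives
\begin{equation}\label{sign}
w:=u_\eta-u_\eps+\delta M(t)\geq0,
\end{equation}
which proves the pointwise bound.

The mean value $y(t):=\int_{\T^n}w(x,t)\,dx$ is continuous in $[0,T]$, locally Lipschitz in $(0,T)$, and $y(0)=0$. We subtract the two equations and integrate over $\T^n$. The source cancels and the Laplacians have zero integral. Hence, for a.e. $t$,
\begin{align*}
y'-\delta m=\int_{\T^n}\big(H(Du_\eps)-H(Du_\eta)\big)\,dx
&\leq-\int_{\T^n}DH(Du_\eps)\cdot Dw\,dx\\
&=\int_{\T^n}w\,\tr\big(D^2H(Du_\eps)D^2u_\eps\big)\,dx\leq\Lambda k\,y.
\end{align*}
The first inequality says that $H$ lies above its tangent plane at $Du_\eps$. The integration by parts involves a Lipschitz function and a $C^1$ vector field. The last inequality holds because $w\geq0$, and $\tr(AB)\leq k\tr A$ for symmetric matrices $A\geq0$ and $B\leq kI_n$.

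Gronwall's lemma now gives $y\leq\delta Me^{\Lambda K}$. Since $|u_\eps-u_\eta|\leq w+\delta M$, assertion (i) follows.

(ii) By \eqref{sign}, it suffices to show that $u_\eta-u_\eps\leq\delta\int_0^t\ell\,d\tau$. If $\eta>0$ this is Lemma \ref{comp}, because $\cL_\eps[u_\eta]=f-\delta\Delta u_\eta\leq f+\delta\ell$. If $\eta=0$, Lemma \ref{jensen} with $\theta=0$ gives, for $s>0$,
\[
\cL_\eps[P_su]\leq P_sf-\eps\Delta P_su\leq f+\|P_sf-f\|_{L^\infty(Q)}+\eps\ell.
\]
We apply Lemma \ref{comp} to $P_su$ and let $s\to0$, using the uniform continuity of $u$, $f$ and $g$.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4.14]{CGM}. The gradient bound is a standing assumption in Section 4 of that paper, with
\[
L=\|Dg\|_{L^\infty(\T^n)}+T\|Df\|_{L^\infty(Q)},
\]
which does not depend on $\eps$. For Lipschitz data it follows by applying Lemma \ref{comp} to the translates $u_\eps(\cdot+z,\cdot)$. An upper bound for $D^2H$ on $\{|p|\leq L\}$ also enters the constant in \cite{CGM}, through step (b) above. We use $L$ only to define $\Lambda$, so it can be omitted if $D^2H$ is bounded.
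\end{rem}

\subsection{Rate of convergence: semisuperharmonic data and $L^p$ norms}\label{sec;data}
In this section $H$ is any convex function on $\R^n$. Lemma \ref{jensen} with $\theta=\delta$, followed by Lemma \ref{comp}, gives for all $s\geq0$
\begin{equation}\label{key}
P_{s+\delta t}u_\eta(t)-u_\eps(t)\leq\max_{\T^n}(P_sg-g)+\int_0^t\max_{\T^n}\big(P_{s+\delta\tau}f(\tau)-f(\tau)\big)\,d\tau.
\end{equation}
The same proof applies when $u_\eta=u_\eps$, $\delta=0$ and $s>0$. This single inequality provides both the second-order bound on $u_\eps$ and the estimate of the mean value. It leads to the following sharpening of \cite[Corollary 4.15]{CGM}.

\begin{thm}\label{data}
Let $H$ be convex, $\Delta g\leq c_0$ and $\Delta f\leq c_f(t)$, where $c_0\geq0$ and $0\leq c_f\in L^1(0,T)$. Set
\[
a(t):=c_0t+\int_0^t(t-\tau)c_f(\tau)\,d\tau,\qquad b(t):=\int_0^t\tau c_f(\tau)\,d\tau.
\]
Then, for all $t\in[0,T]$,
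\begin{equation}\label{sandwich}
P_{\delta t}u_\eta(t)-\delta b(t)\leq u_\eps(t)\leq u_\eta(t)+\delta a(t)
\end{equation}
and
\begin{equation}\label{L1data}
\|(u_\eps-u_\eta)(t)\|_{L^1(\T^n)}\leq 2t\Big(c_0+\int_0^tc_f(\tau)\,d\tau\Big)(\eps-\eta).
\end{equation}
\end{thm}

\begin{proof}
The first inequality in \eqref{sandwich} is \eqref{key} with $s=0$, combined with \eqref{heat}. Taking instead $\delta=0$ in \eqref{key}, dividing by $s$ and letting $s\to0$, we find
\[
\Delta u_\eps(t)\leq c_0+\int_0^tc_f(\tau)\,d\tau=a'(t).
\]
Hence $\cL_\eta[u_\eps]\leq f+\delta a'$, and Lemma \ref{comp} gives the second inequality in \eqref{sandwich}.

Thus $w:=u_\eta-u_\eps+\delta a$ is nonnegative. Its mean value is at most $\delta(a+b)$, by \eqref{sandwich} and because $P_{\delta t}$ preserves mean values. Therefore $\|(u_\eps-u_\eta)(t)\|_{L^1(\T^n)}\leq\delta(2a+b)$, which implies \eqref{L1data}.
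\end{proof}

We next recover \cite[Corollary 4.17]{CGM}. The $\mathcal{O}(\sqrt\eps)$ bound needed for the interpolation is also contained in \eqref{key}.

\begin{cor}\label{Lp}
Under the assumptions of Theorem \ref{main}-(i) or of Theorem \ref{data}, let $|Du_\eta|\leq L$, $|Df|\leq L_f$ and $\eps\leq1$. Then, for $1\leq p\leq\infty$,
\[
\|u_\eps-u_\eta\|_{L^\infty(0,T;L^p(\T^n))}\leq C(\eps-\eta)^{\frac12+\frac1{2p}},
\]
where $C$ depends only on $n,T,L,L_f$ and on the constants in the theorem used.
\end{cor}

\begin{proof}
By \eqref{key} with $s=0$ and \eqref{heat},
\[
u_\eta-u_\eps=(u_\eta-P_{\delta t}u_\eta)+(P_{\delta t}u_\eta-u_\eps)\leq(L+TL_f)\sqrt{2nT\delta}.
\]
Both theorems give $u_\eps-u_\eta\leq C\delta\leq C\sqrt\delta$ and $\|(u_\eps-u_\eta)(t)\|_{L^1}\leq C\delta$. We conclude by the inequality $\|\phi\|_{L^p}\leq\|\phi\|_{L^1}^{1/p}\|\phi\|_{L^\infty}^{1-1/p}$.
\end{proof}

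\subsection{Optimality of the constant and of the assumptions}\label{sec;ex}
The two examples below play no role in the preceding proofs. The first shows that neither the order nor the factor $2$ in \eqref{L1data} can be improved.

\begin{ex}
Let $n=1$, $H=0$, $f=0$, and let $g(x)=x^2-x$ on $[0,1]$, extended periodically. Then $g''=2-2\nu$, where $\nu$ is the Dirac mass at $0$, so $c_0=2$. Here $u(t)=g$ and $u_\eps(t)=P_{\eps t}g$, whence
\[
\frac{(u_\eps-u)(t)}{\eps t}=2-\frac{2}{\eps t}\int_0^{\eps t}P_r\nu\,dr.
\]
The subtracted term is nonnegative, has integral $2$, and concentrates at the origin as $\eps\to0$. So the $L^1$ norm of the left-hand side tends to $4=2c_0$.
\end{ex}

The second example proves the claim made in Remark \ref{remH4}. If $H$ is concave on an interval, a semiconcave corner can open into a rarefaction wave. The logarithmic loss caused by such waves is known for convex problems, see \cite{NT} and \cite[Proposition 4.4]{QSTY}. We adapt the usual Hopf-Cole computation.

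\begin{ex}\label{nonconvex}
Let $n=1$, $f=0$ and
\[
G(p):=1-\tfrac12(p-2)^2,\qquad H(p):=\chi(p)G(p)+(1-\chi(p))p^2,
\]
where $\chi\in C_c^\infty((\frac34,\frac{13}4))$, $0\leq\chi\leq1$ and $\chi=1$ on $[1,3]$. We have $G>0$ on the support of $\chi$, and $G(p)\leq p^2$ on $\R$. Hence
\[
H\geq H(0)=0,\qquad H\geq G,\qquad H=G\text{ on }[1,3],\qquad H''\geq-B
\]
for some $B\geq1$. In particular, \eqref{H4} holds with $\gamma=2$ for $|\xi|=1$. Let $g$ be periodic, smooth outside $\Z$, and equal to $2x-|x|$ near $0$. Its corner is concave, so $g''\leq c$ for some $c>0$, and therefore
\begin{equation}\label{gbound}
g(y)\leq2y-|y|+\tfrac c2y^2\quad\text{ for all }y\in\R.
\end{equation}
We take $T\leq\min\{1,\frac1{2Bc}\}$.

\emph{The solutions are uniformly semiconcave.} If $g$ is replaced by a mollification, then $q=(u_\eps)_{xx}$ satisfies
\[
\partial_tq-\eps q_{xx}+H'((u_\eps)_x)q_x=-H''((u_\eps)_x)q^2\leq Bq^2,\qquad q(\cdot,0)\leq c.
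\]
The maximum principle gives $q\leq c/(1-Bct)\leq2c$. This bound is stable under uniform limits. Removing the mollification, and then letting $\eps\to0$, we get $(u_\eps)_{xx}\leq2c$ and $u_{xx}\leq2c$.

\emph{The inviscid solution.} The solution on $\R$ with datum $2x-|x|$ equals $2x-t-\frac{x^2}{2t}$ for $|x|\leq t$ and $2x-|x|-\frac t2$ for $|x|\geq t$. Indeed, this function is $C^1$ for $t>0$, has slopes in $[1,3]$ and solves the equation. Lipschitz viscosity solutions have finite speed of propagation \cite{CL83}. So, after decreasing $T$ if necessary,
\[
u(x,t)=2x-t-\frac{x^2}{2t}\quad\text{ for }|x|\leq t,\ 0<t\leq T.
\]

\emph{The viscous solution.} Since $H\geq G$, the function $U=u_\eps-2x+t$ satisfies $\partial_tU-\eps U_{xx}\leq\frac12U_x^2$ on $\R\times(0,T)$. Thus $e^{U/(2\eps)}$ is a subsolution of the heat equation with at most exponential growth. By the maximum principle and \eqref{gbound},
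\[
e^{\frac{U(x,t)}{2\eps}}\leq\frac1{\sqrt{4\pi\eps t}}\int_\R\exp\Big(-\frac1{2\eps}\Big[\frac{(x-y)^2}{2t}+|y|-\frac c2y^2\Big]\Big)\,dy.
\]
For $|x|\leq t/2$ the square bracket is at least $\frac{x^2}{2t}+\frac{|y|}2$, because $ct\leq1$. As $\int_\R e^{-|y|/(4\eps)}\,dy=8\eps$, we obtain
\[
u_\eps(x,t)\leq u(x,t)+\eps\log\frac{16\eps}{\pi t}\quad\text{ for }|x|\leq t/2.
\]
Consequently, for $0<t\leq T$,
\[
\|(u_\eps-u)(t)\|_{L^1(\T)}\geq t\,\eps\log\frac{\pi t}{16\eps},
\]
and \eqref{introL1} fails as $\eps\to0$.
\end{ex}

\appendix
\section{Proof of the comparison lemma}\label{app}
\begin{proof}[Proof of Lemma \ref{comp}]
For $\lambda>0$ let
\[
\phi(x,t):=v(x,t)-\int_0^th(\tau)\,d\tau-\frac{\lambda}{T-t}.
\]
The function $\phi-u_\mu$ attains its maximum over $\T^n\times[0,T)$ at some point $(x_0,t_0)$. It is enough to prove that $t_0=0$ and then let $\lambda\to0$. Suppose that $t_0>0$.

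If $\mu=0$, then $\phi$ is a $C^1$ test function, and the supersolution property gives at $(x_0,t_0)$ the contradiction
\[
0\leq\partial_t\phi+H(D\phi)-f\leq-\frac{\lambda}{(T-t_0)^2}.
\]
If $\mu>0$, then for a.e. $t$ and all $x$
\[
\partial_t(\phi-u_\mu)\leq\mu\Delta(v-u_\mu)+H(Du_\mu)-H(Dv)-\frac\lambda{(T-t)^2}.
\]
The right-hand side is continuous in $Q$. It is negative at $(x_0,t_0)$, where $Dv=Du_\mu$ and $\Delta(v-u_\mu)\leq0$. So $(\phi-u_\mu)(x_0,\cdot)$ is strictly decreasing near $t_0$, which contradicts maximality.
\end{proof}

\end{document}
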